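\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}
\def\<{\langle}\def\>{\rangle}
\def\nn{\nabla}\def\DD{\Delta}\def\ff{\frac}
\def\d{\mathrm d}\def\e{\mathrm e}\def\g{\mathbf g}
\def\Ric{\mathrm{Ric}}\def\Sect{\mathrm{Sec}}
\def\Hess{\mathrm{Hess}}\def\tr{\mathrm{tr}}
\def\cR{\mathcal R}\def\cS{\mathcal S}\def\cD{\mathcal D}
\def\cB{\mathcal B}\def\cC{\mathcal C}\def\pt{/\!/}

\title{\bf Constant Curvature, Einstein and Ricci Parallel Manifolds
through One Commutation Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
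F.-Y. Wang characterized constant curvature, Einstein and Ricci parallel
manifolds by integral identities and by Hessian formulas and inequalities for
the heat semigroup. We derive these characterizations from Lichnerowicz's
commutation formula and variation of constants in $L^2$, with no Bismut formula
and no doubly damped transport. We also correct two formulas, show that the
curvature bound in two of the statements has to be assumed, and prove the
gradient inequality for Einstein manifolds without that bound.
\end{abstract}

\section{Introduction}

Let $(M,\g)$ be a complete connected Riemannian manifold of dimension $d$, with
volume measure $\mu$, curvature tensor $\cR$, Ricci tensor $\Ric$ and sectional
curvature $\Sect$. We consider three conditions, each implying the next:
constant curvature ($\Sect=k$), the Einstein condition ($\Ric=K\g$, written
$\Ric=K$), and the Ricci parallel condition ($\nn\Ric=0$).

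Lower bounds on $\Ric$ are equivalent to gradient estimates for the heat
semigroup \cite{BGL}, and two-sided bounds have a similar description
\cite{CT}. Wang \cite{W} showed that the three conditions above can be
recognized from the Hessian of the semigroup. His argument rests on the
stochastic Hessian formulas of \cite{APT,Li}, which involve a doubly damped
parallel transport and need moment estimates. Cheng, Thalmaier and Wang
\cite[Section 2]{CTW} later extended his Hessian formula. They use the classical
commutator of $\Hess$ and $\DD$ to check that a process built from that transport
is a local martingale, and local Bismut formulas to make it a martingale.

The purpose of this paper is to obtain Wang's theorem from the commutator
directly. It depends only on $\nn f$ and $\Hess_f$, which can be prescribed
independently at a point, so the pointwise statements become linear algebra.
When $\nn\Ric=0$ it gives a closed heat equation for $\Hess_{P_tf}$, and the
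semigroup formulas are Duhamel's formula for this equation.

We first fix notation. For a symmetric $2$-tensor $T$, let $T^\#$ be the
associated endomorphism, $\|T\|$ its operator norm and $\|T\|_{HS}$ its
Hilbert--Schmidt norm. With $(e_i)$ an orthonormal basis, put
$$(\cR T)(v_1,v_2)=\sum_i\<\cR(e_i,v_2)v_1,T^\#e_i\>,\qquad
\|\cR\|_\infty=\sup_M\sup_{\|T\|\le1}\|\cR T\|.$$
Thus $\|\cR\|_\infty<\infty$ means that $\Sect$ is bounded. Let $X_t$ be Brownian
motion, with lifetime $\zeta$ and stochastic parallel transport $\pt_t$. The
Laplacian $\DD=\tr\nn^2$ on tensors has the heat semigroup
$P_tT=\E[1_{\{t<\zeta\}}\pt_t^{-1}T(X_t)]$, with generator $\ff12\DD$. The damped
transport $W_t$ is defined by
$$\ff{\d}{\d t}\,\pt_t^{-1}W_t=-\ff12\pt_t^{-1}\Ric^\#W_t,\qquad W_0=\mathrm{id}.$$
Finally, for $f,g\in C_0^\infty(M)$ set
$$a(f,g)=\mu(\<\nn f,\nn g\>),\qquad
b(f,g)=\mu\big((\DD f)(\DD g)-\<\Hess_f,\Hess_g\>_{HS}\big).$$

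The theorem has four parts, labelled as in \cite{W}. Each assertion is meant for
all $t\ge0$, all points and tangent vectors, and, unless stated otherwise, all
$f,g\in C_0^\infty(M)$. Limits in $t$ are pointwise on $M$.

\paragraph{(A) Constant curvature.} For $k\in\R$, the condition $\Sect=k$ is
equivalent to each of:
\begin{enumerate}
\item[$(A_1)$] $\Hess_{P_tf}=\e^{-dkt}P_t\Hess_f+\ff1d(1-\e^{-dkt})(P_t\DD f)\g$.
\item[$(A_2)$] $\Hess_{\DD f}-\DD\Hess_f=2k\{(\DD f)\g-d\,\Hess_f\}$.
\item[$(A_3)$] $\ff12\DD\|\Hess_f\|_{HS}^2-\<\Hess_{\DD f},\Hess_f\>_{HS}
-\|\nn\Hess_f\|_{HS}^2=2k\{d\|\Hess_f\|_{HS}^2-(\DD f)^2\}$.
\item[$(A_4)$] If $\Hess_f(x)=u\otimes u$, then
$(\Hess_{\DD f}-\DD\Hess_f)(v,v)=2k\{|u|^2|v|^2-d\<u,v\>^2\}$ for $v\in T_xM$.
It suffices to require this for $v\perp u$.
\end{enumerate}

\paragraph{(B) Einstein manifolds.} $M$ is Einstein if and only if
\begin{equation}\label{EIN}
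a(f,g)\,b(f,f)=a(f,f)\,b(f,g).
\end{equation}
For $K\in\R$, the condition $\Ric=K$ is equivalent to each of $(B_2)$--$(B_5)$
below. The same condition together with $\|\cR\|_\infty<\infty$ is equivalent to
$(B_1)$.
\begin{enumerate}
\item[$(B_1)$] $\|\cR\|_\infty<\infty$, and
$\Hess_{P_tf}=\e^{-Kt}P_t\Hess_f+\int_0^t\e^{-Ks}P_s(\cR\Hess_{P_{t-s}f})\,\d s$.
\item[$(B_2)$] $\ff12\{\Hess_{\DD f}-\DD\Hess_f\}=\cR\Hess_f-K\Hess_f$.
\item[$(B_3)$] $b(f,f)=Ka(f,f)$.
\item[$(B_4)$] $b(f,g)=Ka(f,g)$.
\item[$(B_5)$] For some $h:[0,\infty)\times M\to[0,\infty)$ with
$\lim_{t\downarrow0}h(t,\cdot)=0$,
$$\big|P_t|\nn f|^2-\e^{Kt}|\nn P_tf|^2\big|\le
h(t,\cdot)\big(\|\Hess_{P_tf}\|_{HS}^2+P_t\|\Hess_f\|_{HS}^2\big).$$
\end{enumerate}

\paragraph{(C) Ricci parallel manifolds.} $\nn\Ric=0$ if and only if
$b(f,f)=\mu(\<Q\nn f,\nn f\>)$ for some parallel symmetric $Q:TM\to TM$, and then
$Q=\Ric^\#$. The condition $\nn\Ric=0$ is also equivalent to each of $(C_3)$ and
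$(C_4)$. The same condition together with $\|\cR\|_\infty<\infty$ is equivalent
to $(C_2)$. Moreover $(C_2)\Rightarrow(C_1)\Rightarrow\nn\Ric=0$.
\begin{enumerate}
\item[$(C_1)$] For some $h:[0,\infty)\times M\to[0,\infty)$ with
$\lim_{t\downarrow0}t^{-1/2}h(t,\cdot)=0$ and all $f\in C_b^2(M)$,
$$\|\Hess_{P_tf}-P_t\Hess_f\|\le h(t,\cdot)\big(P_t\|\Hess_f\|+\|\Hess_{P_tf}\|\big).$$
\item[$(C_2)$] $\|\cR\|_\infty<\infty$, and for all $f\in C_b^2(M)$,
$$\Hess_{P_tf}(v_1,v_2)=\E\,\Hess_f(W_tv_1,W_tv_2)
+\E\int_0^t(\cR\Hess_{P_{t-s}f})(W_sv_1,W_sv_2)\,\d s.$$
\item[$(C_3)$] $(\Hess_{\DD f}-\DD\Hess_f)(v,v)
=2(\cR\Hess_f)(v,v)-2\Ric(v,\Hess_f^\#v)$.
\item[$(C_4)$] $\DD\Hess_f=\Hess_{\DD f}$ at every point where $\Hess_f$ vanishes.
\end{enumerate}

\paragraph{(D) Formulas for $\Ric$.} The infimum and supremum of $\Ric(u,u)$ over
unit vectors equal those of $b(f,f)$ over $\{f:a(f,f)=1\}$. If $f\in C_b^4(M)$,
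$\nn f(x)=v_1$ and $\Hess_f(x)=0$, then for $v_2\in T_xM$,
\begin{equation}\label{DR}
(\nn_{v_2}\Ric)(v_1,v_1)
=2\lim_{t\downarrow0}\ff{(P_t\Hess_f-\Hess_{P_tf})(v_1,v_2)}t
=(\DD\Hess_f-\Hess_{\DD f})(v_1,v_2).
\end{equation}

\begin{rem}
The statement in the arXiv version of \cite{W} needs three corrections.

(i) There $(A_4)$ lacks the factor $d$. For $u=v\ne0$ this contradicts $(A_2)$
when $k\ne0$ and $d\ge2$.

(ii) There $(C_3)$ is also stated off the diagonal, with last term
$2\Ric(v_1,\Hess_f^\#v_2)$. On $\mathbb S^2\times\R$ this term is not symmetric,
while the others are. We use the diagonal form, which \cite{W} also gives.

(iii) There $(B_1)$ and $(C_2)$ are said to follow from $\Ric=K$ and $\nn\Ric=0$
alone. This is false, because a complete Ricci-flat manifold can have unbounded
curvature (Example \ref{EX}).

Wang derives $(B_1)$, $(B_5)$, $(C_1)$ and $(C_2)$ from his Theorem 4.1, which
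assumes $\|\cR\|_\infty<\infty$. We remove this assumption for $(B_5)$. For
$(C_1)$ we keep it, and we do not decide whether $\nn\Ric=0$ alone implies
$(C_1)$.
\end{rem}

The ingredients are classical. The commutation formula goes back to Lichnerowicz
\cite{Lic}, and Hamilton \cite{Ha} applied it to the heat equation under
$\nn\Ric=0$. Our $L^2$ argument is modelled on the usual proof that the exterior
derivative commutes with the heat semigroup (see \cite{DT,St}). The test
functions in Section 2 are those used to derive the Legendre--Hadamard condition.

Section 2 treats the integral statements. Section 3 contains the commutation
formula and its consequences for $P_t$, and Section 4 proves \eqref{DR}. Parts
(A), (B) and (C) are proved in Sections 5--7. Section 8, which is not needed when
the curvature is bounded, contains the example and the general case of $(B_5)$.

\section{Integral characterizations of Ricci curvature}

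The integrated Bochner formula reads
\begin{equation}\label{BO}
b(f,g)=\mu\big(\Ric(\nn f,\nn g)\big),\qquad f,g\in C_0^\infty(M).
\end{equation}

\begin{thm}\label{TI}
Let $Q$ be a continuous symmetric $2$-tensor.
\begin{enumerate}
\item[$(1)$] $\Ric\ge Q$ if and only if $b(f,f)\ge\mu(Q(\nn f,\nn f))$ for all
$f\in C_0^\infty(M)$. The same holds with $\le$, and hence with $=$.
\item[$(2)$] $M$ is Einstein if and only if \eqref{EIN} holds.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By \eqref{BO}, applied with $T=\pm(\Ric-Q)$, it suffices to show that $T\ge0$
whenever $\mu(T(\nn f,\nn f))\ge0$ for all $f$. Take $\phi,\psi\in C_0^\infty(M)$
and add the inequalities for $f=n^{-1}\phi\cos n\psi$ and
$f=n^{-1}\phi\sin n\psi$. The cross terms cancel, leaving
$$\mu\big(\phi^2T(\nn\psi,\nn\psi)\big)+n^{-2}\mu\big(T(\nn\phi,\nn\phi)\big)\ge0.$$
Let $n\to\infty$. As $\phi$ and $\psi$ are arbitrary, $T\ge0$.

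(2) If $\Ric=K$, then $b=Ka$ and \eqref{EIN} holds. Conversely, fix $f$ with
$a(f,f)>0$ and choose $K$ so that $c=b-Ka$ has $c(f,f)=0$. Identity \eqref{EIN}
remains true with $c$ in place of $b$. For the pair $(f,g)$ it gives $c(f,g)=0$,
and for the pair $(g,f)$ it then gives $a(g,f)c(g,g)=0$. Replacing $g$ by $g+f$
changes $a(g,f)$ but not $c(g,g)$. So $c(g,g)=0$ for all $g$, and $\Ric=K$ by (1).
\end{proof}

This proves the criterion \eqref{EIN}, the equivalence of $\Ric=K$ with $(B_3)$
and $(B_4)$, and the first sentences of (C) and (D). The same proof gives the
weighted version \cite[Theorem 2.1]{W}, since \eqref{BO} also holds for
$\e^V\mu$, $\DD+\nn V$ and $\Ric-\Hess_V$.

\section{Commutation formula and the Hessian of $P_t$}

\subsection{Commutation formula}

Write $\cD f=\ff12\{\Hess_{\DD f}-\DD\Hess_f\}$, and define
\begin{align*}
(\cS T)(v_1,v_2)&=\tfrac12\{\Ric(v_1,T^\#v_2)+\Ric(v_2,T^\#v_1)\},\\
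\Theta(w)(v_1,v_2)&=(\nn_{v_1}\Ric)(v_2,w)+(\nn_{v_2}\Ric)(v_1,w)-(\nn_w\Ric)(v_1,v_2).
\end{align*}
Both $\cR$ and $\cS$ are self-adjoint on symmetric $2$-tensors with respect to
$\<\cdot,\cdot\>_{HS}$.

\begin{lem}[Lichnerowicz]
For $f\in C^4(M)$,
\begin{equation}\label{L}
\cD f=(\cR-\cS)\Hess_f-\tfrac12\Theta(\nn f).
\end{equation}
\end{lem}

\begin{proof}
In an orthonormal frame let $R_{ijkl}=\<\cR(e_i,e_j)e_k,e_l\>$, let $r_{ij}$,
$f_j$, $f_{ij}$ be the components of $\Ric$, $\d f$, $\Hess_f$, and sum over
repeated indices. Then $(\cR T)_{ij}=R_{kijl}T_{kl}$. Two applications of the
Ricci identity give
\begin{align*}
\nn_k\nn_kf_{ij}&=\nn_k(\nn_i\nn_kf_j-R_{kijl}f_l)\\
&=\nn_i\nn_k\nn_kf_j+r_{il}f_{lj}-2R_{kijl}f_{kl}-(\nn_kR_{kijl})f_l.
\end{align*}
Now insert Bochner's formula $\nn_k\nn_kf_j=\nn_j\DD f+r_{jl}f_l$ and the
contracted Bianchi identity $\nn_kR_{kijl}=\nn_lr_{ij}-\nn_jr_{il}$.
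\end{proof}

Using normal coordinates, we may prescribe $\nn f(x)$ and $\Hess_f(x)$
arbitrarily with $f\in C_0^\infty(M)$. We do so without further comment.

\subsection{Duhamel formula and Hessian estimates}

We use three standard facts.
\begin{enumerate}
\item[(F1)] \emph{Local parabolic regularity} (see e.g.\ \cite[Chapter 2]{BGV}).
If $T$ is a bounded tensor of class $C^k$, then $P_tT$ is a smooth solution of
the heat equation for $t>0$, and $P_tT\to T$ in $C^k_{\rm loc}$ as
$t\downarrow0$. If $T_n\to T$ boundedly and pointwise, then $P_tT_n\to P_tT$ in
$C^\infty_{\rm loc}$ for $t>0$.
\item[(F2)] \emph{Self-adjointness and the Feynman--Kac formula} \cite{St,DT}.
On $C_0^\infty$ tensors $\DD$ is essentially self-adjoint, so its closure has
domain $D(\DD)=\{T\in L^2:\DD T\in L^2\}$. If $\Ric$ is bounded, the semigroup
generated by $\ff12\DD-\cS$ is $T\mapsto\E\,T(W_t\,\cdot,W_t\,\cdot)$.
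\item[(F3)] \emph{Cut-off functions} \cite[Section 3]{GP}. If
$\|\cR\|_\infty<\infty$, there are $\chi_n\in C_0^\infty(M)$, bounded in
$C_b^2(M)$, which eventually equal $1$ on every compact set.
\end{enumerate}

\begin{prp}\label{DU}
Let $\Ric$ be bounded, let $\cB,\cC$ be bounded self-adjoint endomorphisms of the
bundle of symmetric $2$-tensors, and put $Q_t=\e^{t(\DD/2-\cB)}$. Then
\begin{equation}\label{INF}
\cD f=(\cC-\cB)\Hess_f
\end{equation}
holds for all $f\in C_0^\infty(M)$ if and only if, for all such $f$ and all
$t\ge0$,
\begin{equation}\label{DUH}
\Hess_{P_tf}=Q_t\Hess_f+\int_0^tQ_s(\cC\,\Hess_{P_{t-s}f})\,\d s\quad\text{in }L^2.
\end{equation}
\end{prp}

\begin{proof}
By \eqref{BO}, $\|\Hess_f\|_{L^2}\le C(\|f\|_{L^2}+\|\DD f\|_{L^2})$ on
$C_0^\infty(M)$, hence on $D(\DD)$. For $f\in C_0^\infty(M)$ the curve $P_tf$ is
$C^1$ in $D(\DD)$. So $U_t=\Hess_{P_tf}$ is $C^1$ in $L^2$ on $[0,\infty)$, with
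$U_t'=\ff12\Hess_{\DD P_tf}$. Differentiating \eqref{DUH} at $t=0$ now gives
\eqref{INF}.

Conversely, \eqref{INF} is local, so it applies to $P_tf$ and yields
$U_t'=(\ff12\DD-\cB+\cC)U_t$. In particular $\DD U_t\in L^2$, so $U_t\in D(\DD)$
by (F2). Hence $\ff{\d}{\d s}Q_sU_{t-s}=-Q_s\cC U_{t-s}$, which integrates to
\eqref{DUH}.
\end{proof}

\begin{thm}\label{TH}
Assume $\nn\Ric=0$, $\Ric\ge K$ and $\kappa:=\|\cR\|_\infty<\infty$. Then $(C_2)$
holds, and for $f\in C_b^2(M)$,
\begin{equation}\label{HE}
\|\Hess_{P_tf}\|\le\e^{(\kappa-K)t}P_t\|\Hess_f\|.
\end{equation}
The same estimate holds for $\|\cdot\|_{HS}$.
\end{thm}

\begin{proof}
Let first $f\in C_0^\infty(M)$. By \eqref{L}, Proposition \ref{DU} applies with
$\cB=\cS$ and $\cC=\cR$. By (F2), \eqref{DUH} is then the formula in $(C_2)$,
almost everywhere. For either norm we have $\|Q_sT\|\le\e^{-Ks}P_s\|T\|$, since
$\|W_s\|\le\e^{-Ks/2}$. We also have $\|\cR T\|\le\kappa\|T\|$; for
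$\|\cdot\|_{HS}$ this holds because $\cR$ is self-adjoint with eigenvalues in
$[-\kappa,\kappa]$. Iterating \eqref{DUH}, with a remainder that tends to $0$ in
$L^2$, we get
$$\|\Hess_{P_tf}\|\le\sum_{n\ge0}\ff{(\kappa t)^n}{n!}\,\e^{-Kt}P_t\|\Hess_f\|$$
almost everywhere, and so everywhere by continuity. This is \eqref{HE}. It shows
that the integrand in \eqref{DUH} is bounded. Both sides of \eqref{DUH} are
therefore continuous, and agree everywhere.

For $f\in C_b^2(M)$, use (F3) and mollification to find $f_n\in C_0^\infty(M)$,
bounded in $C_b^2(M)$, with $f_n\to f$ in $C^2_{\rm loc}$. By (F1) and \eqref{HE},
$\Hess_{P_sf_n}\to\Hess_{P_sf}$ pointwise and boundedly on $[0,t]\times M$.
Dominated convergence completes the proof.
\end{proof}

\section{The derivative of $\Ric$}

\begin{proof}[Proof of \eqref{DR}]
For $f\in C_b^4(M)$, (F1) and the heat equation give
\begin{equation}\label{ST}
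\Hess_{P_tf}-P_t\Hess_f=t\,\cD f+{\rm o}(t).
\end{equation}
If $\nn f(x)=v_1$ and $\Hess_f(x)=0$, then \eqref{L} gives
$-2\cD f(x)=\Theta(v_1)$. By the definition of $\Theta$,
$$\Theta(v_1)(v_1,v_2)=(\nn_{v_2}\Ric)(v_1,v_1).\qedhere$$
\end{proof}

The last identity also shows that
\begin{equation}\label{TR}
\Theta=0\quad\Longleftrightarrow\quad\nn\Ric=0.
\end{equation}
We record one more consequence of (F1). If $f\in C_0^\infty(M)$ and
$\Hess_f(x)=0$, then at $x$,
\begin{equation}\label{SM}
\|\Hess_{P_tf}\|_{HS}={\rm O}(t),\qquad
(P_t\|\Hess_f\|)^2\le P_t\|\Hess_f\|_{HS}^2={\rm O}(t).
\end{equation}

\section{Manifolds of constant curvature}

\begin{proof}[Proof of {\rm(A)}]
{\bf (a)} Let $\Sect=k$. Then $\Theta=0$, $\cS=(d-1)k$ and
$\cR T=k(\tr T)\g-kT$, so \eqref{L} is $(A_2)$. Apply Proposition \ref{DU} with
$\cB=dk$ and $\cC T=k(\tr T)\g$. Since $P_s\DD P_{t-s}f=P_t\DD f$, the integral in
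\eqref{DUH} equals $\ff1d(1-\e^{-dkt})(P_t\DD f)\g$. This is $(A_1)$.

{\bf (b)} Differentiating $(A_1)$ at $t=0$ gives $(A_2)$, and $(A_4)$ is a special
case of $(A_2)$. The left side of $(A_3)$ equals $-2\<\cD f,\Hess_f\>_{HS}$, so
$(A_2)$ also implies $(A_3)$.

{\bf (c)} Let $u,v\in T_xM$ be orthonormal. From the definitions,
\begin{equation}\label{SEC}
\<(\cR-\cS)(u\otimes u),v\otimes v\>_{HS}=\Sect(u,v).
\end{equation}
Use only functions with $\nn f(x)=0$, for which $\cD f=(\cR-\cS)\Hess_f$ at $x$.
Then $(A_4)$ says that the left side of \eqref{SEC} is $k$. Likewise $(A_3)$ says
that
$$\<(\cR-\cS)T,T\>_{HS}=k\{(\tr T)^2-d\|T\|_{HS}^2\}$$
for all symmetric $T$. After polarization, this too makes the left side of
\eqref{SEC} equal to $k$. So each of $(A_3)$ and $(A_4)$ implies $\Sect=k$.
\end{proof}

\section{Einstein manifolds}

\begin{proof}[Proof of {\rm(B)}]
The integral statements were proved in Section 2.

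{\bf (a)} $(B_2)$. If $\Ric=K$, then $\Theta=0$ and $\cS=K$, so \eqref{L} is
$(B_2)$. Conversely, compare $(B_2)$ with \eqref{L} when $\nn f(x)=0$ and
$\Hess_f(x)=\g$. This gives $\Ric=\cS\g=K\g$.

{\bf (b)} $(B_1)$. Proposition \ref{DU} with $\cB=K$ and $\cC=\cR$ shows that
$(B_1)$ implies $(B_2)$. If $\Ric=K$ and $\|\cR\|_\infty<\infty$, then
$W_t=\e^{-Kt/2}\pt_t$, and $(B_1)$ is contained in Theorem \ref{TH}.

{\bf (c)} $(B_5)\Rightarrow\Ric=K$. Let $\Hess_f(x)=0$. By (F1) and Bochner's
formula, at $x$,
$$P_t|\nn f|^2-\e^{Kt}|\nn P_tf|^2=t\{\Ric(\nn f,\nn f)-K|\nn f|^2\}+{\rm o}(t).$$
By \eqref{SM}, the right side of $(B_5)$ is ${\rm o}(t)$. Hence $\Ric=K$.

{\bf (d)} $\Ric=K\Rightarrow(B_5)$. Here $\zeta=\infty$ and
$|\nn P_sf|\le\e^{-Ks/2}P_s|\nn f|$, see \cite{BGL,Hsu}. By the formulas of It\^o
and Bochner,
$$Y_s=\e^{K(t-s)/2}\pt_s^{-1}\nn P_{t-s}f(X_s),\qquad 0\le s\le t,$$
is a bounded martingale with quadratic variation $\int_0^sw_r(X_r)\,\d r$, where
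$w_s=\e^{K(t-s)}\|\Hess_{P_{t-s}f}\|_{HS}^2$. Hence
\begin{equation}\label{G}
G:=P_t|\nn f|^2-\e^{Kt}|\nn P_tf|^2=\E|Y_t-Y_0|^2=\int_0^tP_sw_s\,\d s.
\end{equation}
If $\kappa=\|\cR\|_\infty<\infty$, then \eqref{HE} gives
$P_sw_s\le\e^{(2\kappa-K)(t-s)}P_t\|\Hess_f\|_{HS}^2$. So $(B_5)$ holds with
$h(t)=\int_0^t\e^{(2\kappa-K)s}\,\d s$. The case $\kappa=\infty$ is Proposition
\ref{UB}.
\end{proof}

\begin{rem}
The further inequalities in \cite[Theorem 7.1]{W} also come from \eqref{G}. Put
$\psi(s)=P_s\|\Hess_{P_{t-s}f}\|_{HS}^2$. Since
$P_tf^2-(P_tf)^2=\int_0^tP_s|\nn P_{t-s}f|^2\d s$, integrating \eqref{G} in time
gives
\begin{align*}
P_tf^2-(P_tf)^2-\tfrac{\e^{Kt}-1}K|\nn P_tf|^2
&=\int_0^t\tfrac{\e^{K(t-s)}-1}K\,\psi(s)\,\d s,\\
P_tf^2-(P_tf)^2-\tfrac{1-\e^{-Kt}}KP_t|\nn f|^2
&=-\int_0^t\tfrac{1-\e^{-Ks}}K\,\psi(s)\,\d s.
\end{align*}
The two-sided estimates follow on inserting here and in \eqref{G} the bounds
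$\e^{-2(\kappa-K)s}\psi(0)\le\psi(s)\le\e^{2(\kappa-K)(t-s)}\psi(t)$ from
\eqref{HE}. Their converses follow as in (c): on any manifold, where $\Hess_f$
vanishes, the two left sides equal
$\pm\ff{t^2}2\{\Ric(\nn f,\nn f)-K|\nn f|^2\}+{\rm O}(t^3)$.
\end{rem}

\section{Ricci parallel manifolds}

\begin{proof}[Proof of {\rm(C)}]
The integral statement was proved in Section 2.

{\bf (a)} By \eqref{L}, each of $(C_3)$ and $(C_4)$ says that $\Theta=0$. By
\eqref{TR}, this means $\nn\Ric=0$.

{\bf (b)} By (F2) and Proposition \ref{DU} with $\cB=\cS$ and $\cC=\cR$, $(C_2)$
implies $(C_3)$, already when it is assumed only for $f\in C_0^\infty(M)$. If
$\nn\Ric=0$ and $\|\cR\|_\infty<\infty$, then $(C_2)$ holds by Theorem \ref{TH}.

{\bf (c)} $(C_2)\Rightarrow(C_1)$. By (a) and (b), Theorem \ref{TH} applies, with
any lower bound $K$ of $\Ric$. The map $A_s=\pt_s^{-1}W_s$ satisfies
$\|A_s\|\le\e^{-Ks/2}$ and $\|A_s'\|\le\ff12\|\Ric\|_\infty\e^{-Ks/2}$.
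Differentiating $T(A_s\,\cdot,A_s\,\cdot)$ in $s$, we see that the first term on
the right of $(C_2)$ differs from $P_t\Hess_f$ by at most
$\|\Ric\|_\infty\int_0^t\e^{-Ks}\d s\cdot P_t\|\Hess_f\|$. Bounding the second
term by \eqref{HE}, we obtain
$$\|\Hess_{P_tf}-P_t\Hess_f\|\le
\Big(\|\Ric\|_\infty\int_0^t\e^{-Ks}\d s+\e^{(\kappa-K)t}-\e^{-Kt}\Big)P_t\|\Hess_f\|.$$
The factor in parentheses is ${\rm O}(t)$, so $(C_1)$ holds.

{\bf (d)} $(C_1)\Rightarrow(C_4)$. If $f\in C_0^\infty(M)$ and $\Hess_f(x)=0$,
then by \eqref{SM} the right side of $(C_1)$ is ${\rm o}(t)$ at $x$. So
$\cD f(x)=0$ by \eqref{ST}.
\end{proof}

\section{Unbounded curvature}

\begin{exa}\label{EX}
Let $\Lambda\subset\R^3$ consist of the points $(2^j,0,0)$ and
$(2^j+2^{-j},0,0)$, $j\ge1$. Since $\sum_{\lambda\in\Lambda}|\lambda|^{-1}<\infty$,
the Gibbons--Hawking metric with potential
$\ff12\sum_{\lambda\in\Lambda}|y-\lambda|^{-1}$ is a complete Ricci-flat metric on
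a $4$-manifold \cite{AKL}. Over the segment joining the $j$-th pair of points lies
a holomorphic, hence minimal, sphere of area $2\pi2^{-j}$ (see \cite{AKL,LO}). By
the Gauss equation and the Gauss--Bonnet theorem,
$4\pi\le2\pi2^{-j}\sup\Sect$ for every $j$. Thus $\|\cR\|_\infty=\infty$, and
$(B_1)$ and $(C_2)$ fail although $\Ric=0$.
\end{exa}

\begin{prp}\label{UB}
If $\Ric=K$, then $(B_5)$ holds, with $h(t,x)={\rm O}(t)$ for each $x$.
\end{prp}

\begin{proof}
Fix $x$, keep the notation of \eqref{G}, and put $I=P_t\|\Hess_f\|_{HS}^2(x)$.
Lifting to the universal cover changes neither $G$ nor $I$ and preserves
\eqref{G}, so we work there. Choose $r>0$ with $2r$ below the injectivity radius
at $x$. Let $B=B(x,r)$, and let $\tau$ be the exit time from $B(x,2r)$. The
constants $C_i$ below do not depend on $f$ or $t$.

{\bf (a)} \emph{Before time $\tau$.} By $(B_2)$, the tensor
$H_s=\e^{K(t-s)/2}\Hess_{P_{t-s}f}$ solves
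$(\partial_s+\ff12\DD)H=(\ff K2-\cR)H$, and $w=\|H\|_{HS}^2$. Take
$\chi\in C_0^\infty$ with $0\le\chi\le1$ and $\chi=1$ on $B(x,2r)$. As $\cR$ is
bounded on the support of $\chi$,
$$(\partial_s+\tfrac12\DD)(\chi^2w)\ge\chi^2\|\nn H\|_{HS}^2
-4\chi|\nn\chi|\sqrt w\,\|\nn H\|_{HS}-C_0w\ge-C_1w.$$
Dynkin's formula on $[s,t]$ gives $P_s(\chi^2w_s)(x)\le I+C_1G$. Splitting the
integral in \eqref{G} at $t\wedge\tau$, we get
\begin{equation}\label{U1}
G\le t(I+C_1G)+\E|Y_t-Y_{t\wedge\tau}|^2.
\end{equation}

{\bf (b)} \emph{After time $\tau$.} By Rellich's theorem, $\nn$ satisfies a
Poincar\'e inequality on $B$ modulo its kernel. So there is a parallel vector
field $Z$ on $B$ such that $\phi=|\nn f-Z|$ satisfies
\begin{equation}\label{U2}
\int_B\phi^2\,\d\mu\le C_2\int_B\|\Hess_f\|_{HS}^2\,\d\mu.
\end{equation}
Einstein metrics are real analytic \cite{DK}, and local Killing fields on a
simply connected analytic manifold extend globally \cite{No}. Thus $Z$ extends,
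and it stays parallel by analyticity. Then $\phi$ is bounded and Lipschitz, with
$|\nn\phi|\le\|\Hess_f\|_{HS}$. Put $m=P_t\phi(x)$ and $c_t=\int_0^t\e^{-Ks}\d s$.
The local Poincar\'e inequality
$P_t\phi^2-(P_t\phi)^2\le c_tP_t|\nn\phi|^2$, valid when $\Ric\ge K$ \cite{BGL},
gives
\begin{equation}\label{U3}
P_t\big((\phi-m)^2\big)(x)\le c_tI.
\end{equation}
Now $|Y_t-Z(x)|=\phi(X_t)$, and conditional expectation minimizes mean square
error. Hence
\begin{equation}\label{U4}
\E|Y_t-Y_{t\wedge\tau}|^2\le\E[\phi(X_t)^2;\tau<t]\le2c_tI+2m^2\,\P(\tau<t).
\end{equation}
Let $q_t>0$ be the minimum of the heat kernel $p_t(x,\cdot)$ on $\bar B$.
Integrating $m^2\le2\phi^2+2(\phi-m)^2$ over $B$ and using \eqref{U2} and
\eqref{U3}, we find
\begin{equation}\label{U5}
\mu(B)\,m^2\le2(C_2+c_t)\,I/q_t.
\end{equation}

{\bf (c)} \emph{Conclusion.} By Varadhan's formula and the exit time estimate for
small balls \cite[Chapter 5]{Hsu},
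$$\lim_{t\downarrow0}t\log q_t=-r^2/2,\qquad
\limsup_{t\downarrow0}t\log\P(\tau<t)\le-2r^2.$$
So $\P(\tau<t)/q_t={\rm O}(t)$, and \eqref{U1}, \eqref{U4} and \eqref{U5} give
$G\le C_3tI$ for $t\le t_0(x)$. For $t>t_0(x)$ we use
$G\le P_t\phi^2(x)\le c_tI+m^2$. By \eqref{U5}, this is at most $I$ times a finite
constant depending only on $t$ and $x$.
\end{proof}

\end{document}
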